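\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathfrak F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vhat}{\widehat V}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Controlling the false discovery rate\\ after an arbitrary filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discoveries made on an ontology or a genome are usually filtered before they are reported. The Focused BH procedure of Katsevich, Sabatti and Bogomolov controls the false discovery rate (FDR) of the filtered list, but only for restricted classes of filters, and it pays for null rejections that the filter discards. We introduce a vetting step that gives finite-sample FDR control at the nominal level $q$ for every filter and every rule for choosing the threshold. It leaves Focused BH unchanged under the hypotheses of the original theorem. When each null can be conditionally resampled and the problem is local, the resulting procedure asymptotically reaches the threshold of a filter-aware oracle. For monotonic filters, a variant has a similar power guarantee and never makes fewer discoveries than Focused BH. Some modification is necessary. Under positive dependence, the worst-case FDR of Focused BH for the outer nodes of a directed acyclic graph is exactly $q(1+\log(1/q))$. Its resampling version, which was conjectured to be valid, can have FDR arbitrarily close to one.
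\end{abstract}

\section{Testing structured hypotheses with a filter}

Many analyses in genetics end with a clean-up step. A Gene Ontology (GO) analysis returns overlapping biological processes, which are reduced to the most specific ones, called outer nodes \cite{Y08}, or summarized by software such as REVIGO \cite{REVIGO}. A genome-wide association study returns clusters of correlated variants, which are reduced to their peaks. Readers see only the shortened list, and its FDR can be much larger than that of the list produced by the Benjamini--Hochberg (BH) procedure \cite{BH95}.

Katsevich, Sabatti and Bogomolov \cite{KSB} addressed this with Focused BH. For $m$ hypotheses, it takes the largest p-value threshold $t$ at which $mt$ is at most $q$ times the number of filtered discoveries. Their main theorem gives FDR control for monotonic filters under positive dependence, and for a somewhat larger class under independence. The theorem has two limitations. First, the outer nodes filter on a general directed acyclic graph (DAG) is not monotonic, and REVIGO is not known to be. Second, $mt$ counts null rejections before filtering, which can be very wasteful. The same authors proposed a resampling estimate of the number that survive the filter, and conjectured that it preserves FDR control.

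Later work leaves these limitations in place. Bogomolov and Nandi \cite{BN25} add data-adaptive weights and further combination tests for monotonic filters. For other filters they revert, as does \cite{KSB}, to reshaping, whose usual form costs a factor of about $\log m$. Su's bound for self-consistent procedures \cite{Su18} covers every filter under positive dependence, at a cost of order $\log(1/q)$. Under independence the bounds of \cite{DSZ21,KR20} also cover every filter, with a smaller correction. All of these routes to arbitrary filters are more conservative than Focused BH.

We propose Vetted Focused BH, which deals with both limitations. Its FDR guarantee (Theorem~\ref{thm:main}) makes no assumption on the filter and contains the theorem of \cite{KSB} as a special case. Its threshold is governed by the number of nulls that survive the filter (Theorems~\ref{thm:power} and~\ref{thm:uniform}). We also prove that the two simpler remedies fail: one can neither drop monotonicity from the original theorem nor plug in the resampling estimate (Theorem~\ref{thm:limits}). Section~\ref{sec:setup} fixes notation, Section~\ref{sec:method} gives the method and its guarantees, and Section~\ref{sec:limits} gives the negative results. Proofs are in the appendix.

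\section{Problem setup}\label{sec:setup}

\subsection{Multiple testing and filtering}

Data $X$ yield p-values $p=p(X)$ for hypotheses $H_1,\dots,H_m$, where $m\ge2$. The true nulls form the set $\cH_0$, and $m_1=m-|\cH_0|$. We fix $q\in(0,1)$ and put $0/0=0$. All functions that appear, including suprema, are assumed measurable.

A \emph{filter} is a map $\F$ with $\F(\cR,p)\subseteq\cR$ for all $\cR\subseteq[m]$. It is \emph{fixed} if it ignores $p$. It is \emph{monotonic} if $|\F(\cR^1,p^1)|\ge|\F(\cR^2,p^2)|$ whenever $\cR^1\supseteq\cR^2$ and $p^1\le p^2$. On a DAG, the \emph{outer nodes filter} keeps the members of $\cR$ with no descendant in $\cR$. For a data set $x$, write
\[
\cU(t,x)=\F(\{j:p_j(x)\le t\},p(x)),\qquad N(t,x)=|\cU(t,x)|.
\]
Focused BH reports $\cU^*(x)=\cU(t^*(x),x)$, where
\begin{equation}\label{eq:fbh}
t^*(x)=\max\{t\in\{0,p_1,\dots,p_m\}: mt\le qN(t,x)\}.
\end{equation}
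The FDR of a procedure reporting $\cW(X)$ is
\[
\fdr=\sum_{j\in\cH_0}\E[g_j(X)],\qquad g_j(x)=\frac{\ind(j\in\cW(x))}{|\cW(x)|}.
\]
We write $g_j^*$ when $\cW=\cU^*$.

A p-value is \emph{valid} if $\PP[p_j\le t]\le t$ for all $t$. Three dependence conditions appear in \cite{KSB}.
\begin{description}
\item[(PRDS)] Each null $p_j$ is valid, and $\PP[p\in C\mid p_j=u]$ is nondecreasing in $u$ for every increasing set $C$ \cite{BY01}.
\item[(Simes)] Each $H_j$ is the intersection of the hypotheses for a set $\cA_j$ of items, $p_j$ is the Simes combination of their p-values, and the item p-values satisfy (PRDS).
\item[(Ind)] Each null $p_j$ is valid and independent of the remaining p-values $p_{-j}$.
\end{description}
Theorem~1 of \cite{KSB} states that Focused BH has $\fdr\le q$ under any of these if $\F$ is monotonic. Under (Ind) it also allows $\F(\cR,p)=\F_0(\cR\cap\mathcal S(p))$. Here $\F_0$ is fixed, and the screened set $\mathcal S(p)$ must not change as any one $p_j$ varies with $j$ remaining in it.

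\subsection{Conditional null distributions}

Following Fithian and Lei \cite{FL22}, we describe what is known about dependence one hypothesis at a time.

\begin{definition}
A \textbf{conditioning scheme} specifies for each $j$ a statistic $S_j$, and for each of its values $s$ a nonempty family $\cK_j(s)$ of distributions on $\{x:S_j(x)=s\}$ under which $p_j$ is valid. If $H_j$ is true, the law of $X$ given $S_j$ must lie in $\cK_j(S_j)$ almost surely. The scheme is \textbf{exact} if each family has one member.
\end{definition}

There are four main examples.
\begin{itemize}
\item[(a)] Under (Ind), take $X=p$ and $S_j=p_{-j}$, and allow all valid laws of $p_j$.
\item[(b)] Under (PRDS) or (Simes), take $S_j$ constant, and allow all laws satisfying the condition with $H_j$ true.
\item[(c)] Suppose items carry independent data with known null distributions, and $p_j$ is any valid test of the intersection null for $\cA_j$ that uses only those items. Let $S_j$ be the data outside $\cA_j$.
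\item[(d)] Suppose $X$ is Gaussian with known correlation matrix $\Sigma$ and unit variances, and $H_j$ states that $\E X_j=0$. Let $S_j=X-\Sigma_{\cdot j}X_j$. Tests may be one- or two-sided.
\end{itemize}
Schemes (c) and (d) are exact and require no positive dependence. Scheme (c) covers both hierarchical simulation models of \cite{KSB}. For $f\ge0$ define
\[
E_j[f](x)=\sup_{K\in\cK_j(S_j(x))}\int f\,dK,
\]
so that
\begin{equation}\label{eq:cond}
\E[f(X)\mid S_j]\le E_j[f](X)\qquad\text{for } j\in\cH_0.
\end{equation}

\section{Vetted Focused BH}\label{sec:method}

\subsection{Methodology}

We first replace $mt$ by an estimate that accounts for the filter:
\begin{equation}\label{eq:vhat}
\Vhat(t,x)=\sum_{k=1}^m v_k(t,x),\qquad v_k(t,x)=E_k\big[\ind(k\in\cU(t,\cdot))\big](x)\le t.
\end{equation}
In an exact scheme, $v_k$ is the chance that $k$ is rejected and survives the filter when the data are resampled under $H_k$. Fix $0<\eps\le1/6$ and the grid
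\[
\cT=\{q(1+\eps)^{-i}:i=0,1,\dots\}\cap[q/m,q].
\]
Draw $Q$ uniformly from $[(1-2\eps)q,(1-\eps)q]$, independently of $X$, and set
\begin{equation}\label{eq:T}
T(x)=\max\{t\in\cT:\Vhat(t,x)\le QN(t,x)\}.
\end{equation}
Our \emph{proposal} is $\cW(x)=\cU(T(x),x)$, or $\cW(x)=\varnothing$ if no $t$ qualifies.

The proposal is then vetted. This step makes sense for any rule $\cW$, with any auxiliary randomness such as $Q$ drawn once and held fixed. Define the \emph{load} of $\cW$, and its maximum over the data sets that share $S_j$ with $x$, by
\begin{equation}\label{eq:load}
L(x)=\sum_{k=1}^m E_k[g_k](x),\qquad L_j^+(x)=\sup\{L(y):S_j(y)=S_j(x)\}.
\end{equation}
The load estimates the FDR of the proposal. We test $L_j^+$ because, being a function of $S_j$, it cannot be made small by a lucky value of $p_j$ given $S_j$.

\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
\textbf{Procedure 1: Vetted Focused BH}

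\smallskip
\textbf{Input:} data $X$, filter $\F$, conditioning scheme, $q$, $\eps$.
\begin{enumerate}
\item Draw $Q$ and compute the proposal $\cW(X)$ from \eqref{eq:T}. If it is empty, stop.
\item Compute $L_j^+(X)$ for each $j\in\cW(X)$.
\item Report $\cW(X)$ with probability $\min\{1,\,q/\max_{j\in\cW(X)}L_j^+(X)\}$, read as $1$ if the maximum is $0$. Otherwise report $\varnothing$.
\end{enumerate}
\end{minipage}}
\end{center}

Steps 2 and 3 are the \emph{vetting}. They never edit the list, so what is reported is an output of the filter on the observed p-values.

In an exact scheme, the integrals and suprema in \eqref{eq:load} can be avoided. Write $K_k(y)$ for the member of $\cK_k(S_k(y))$, and fix $B\ge1$. For each $j\in\cW(X)$, draw $Y_j\sim K_j(X)$. Set $Y_{jj1}=X$, and for all other pairs $(k,b)\in[m]\times[B]$ draw $Y_{jkb}\sim K_k(Y_j)$ independently. Then use
\begin{equation}\label{eq:mc}
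\widehat L_j=\frac1B\sum_{k=1}^m\sum_{b=1}^B g_k(Y_{jkb})
\end{equation}
in place of $L_j^+(X)$. This treats the proposal, and hence the filter, as a black box.

\subsection{FDR control results}

\begin{theorem}\label{thm:main}
Take any filter, any conditioning scheme and any proposal.
\begin{itemize}
\item[(i)] The vetted proposal has $\fdr\le q$.
\item[(ii)] If the scheme is exact, the same holds for the Monte Carlo version \eqref{eq:mc}, for every $B\ge1$.
\item[(iii)] Suppose the proposal is Focused BH and the hypotheses of \cite[Theorem 1]{KSB} hold, with scheme (a) under (Ind) and scheme (b) otherwise. Then $L\le q$ everywhere, so the proposal is always reported.
\end{itemize}
\end{theorem}

Parts (i) and (iii) recover the original theorem. Parts (i) and (ii) also cover REVIGO and the outer nodes of any DAG, with any combination test of independent items, and any clumping rule for Gaussian statistics with known correlation. The proposal may be Focused BH, its resampling version from \cite{KSB}, or the rule \eqref{eq:T}.

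In scheme (b) the load is a constant, so vetting cannot adapt to the data. The following simple result is more useful when only positive dependence is known.

\begin{proposition}\label{prop:prds}
Assume (PRDS) or (Simes). Let $\bar r(p)\ge0$ be coordinatewise nonincreasing, let $\kappa\ge1$, and put $\lambda=q/(1+\log\kappa)$. Report $\cU(t,X)$ for the largest $t\in\{0,p_1,\dots,p_m\}$ with
\[
N(t,X)\ge\bar r(p)/\kappa\quad\text{and}\quad mt\le\lambda\min\{N(t,X),\bar r(p)\},
\]
or $\varnothing$ if there is none. For every filter, $\fdr\le q|\cH_0|/m$.
\end{proposition}

For a monotonic filter, $\bar r=|\cU^*|$ and $\kappa=1$ give Focused BH. For a black-box filter, $\bar r$ can be a fixed fraction of the number of BH rejections. If this predicts the length of the filtered list to within a factor of two, the level is divided by $1.7$. At $q=0.1$, Su's bound requires dividing it by $4.9$.

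\subsection{Improving on the power of Focused BH}

Let $n(t)=\E N(t,X)$ and $\mu(t)=\E\Vhat(t,X)$. The benchmark in \cite{KSB} replaces $mt$ by $V^{\rm oracle}(t)=\E|\cU(t,X)\cap\cH_0|$. In an exact scheme, \eqref{eq:cond} is an equality, so
\begin{equation}\label{eq:oracle}
V^{\rm oracle}(t)\le\mu(t)\le\min\{mt,\ V^{\rm oracle}(t)+m_1t\}.
\end{equation}
When signals are sparse, $\mu$ is therefore close to the oracle quantity. We show that Procedure~1 reaches any threshold at which $\mu(t)/n(t)$ is slightly below $q$, provided that no single hypothesis has much influence.

\begin{definition}
A \textbf{move at $j$} replaces $x$ by any $y$ with $S_j(y)=S_j(x)$. Let $\xi_k=(\ind(k\in\cU(t,\cdot)),v_k(t,\cdot))$. The problem is \textbf{$D$-local} if there is a graph on $[m]$, with all degrees less than $D$, such that for each $t$ and all distinct non-adjacent $j,k$, moves at $j$ leave $\xi_k$ unchanged and $\xi_j(X),\xi_k(X)$ are independent.
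\end{definition}

In scheme (c), suppose that whether $k\in\cU(t,\cdot)$ depends only on a set of items $\mathcal B_k\supseteq\cA_k$. Then one may join $j$ and $k$ whenever $\mathcal B_j$ meets $\mathcal B_k$. For outer nodes with item sets nested along the DAG, $\mathcal B_k=\cA_k$. In scheme (d), suppose that correlations vanish beyond distance $h$, and that the filter decides on $k$ using only p-values within distance $h$, as when it keeps local peaks. Then $\xi_k$ is a function of $X_{k-h},\dots,X_{k+h}$, and $D=6h+1$ suffices.

\begin{theorem}\label{thm:power}
Let $t^\circ\in\cT$ and $\cT^\circ=\cT\cap[t^\circ,q]$. Say that Procedure~1 \emph{reaches} $t^\circ$ if it reports $\cU(T,X)$ with $T\ge t^\circ$.
\begin{itemize}
\item[(i)] Let $x$ satisfy $\Vhat(t^\circ,x)\le(1-2\eps)qN(t^\circ,x)$ and $N(t,x)>0$ on $\cT^\circ$. Suppose that for all $t\in\cT^\circ$ and all $y$ within two moves of $x$,
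\begin{equation}\label{eq:sens}
|N(t,y)-N(t,x)|\le\eta N(t,x),\qquad|\Vhat(t,y)-\Vhat(t,x)|\le\eta qN(t,x).
\end{equation}
Given $X=x$, the procedure reaches $t^\circ$ with probability at least $1-8\eta\,\eps^{-2}\log m$.
\item[(ii)] Suppose the problem is $D$-local, $\mu(t^\circ)\le(1-3\eps)q\,n(t^\circ)$, and $n^\circ=\min_{t\in\cT^\circ}n(t)>0$. Then the procedure reaches $t^\circ$ with probability at least
\[
1-\frac{40D\log m}{\eps^2n^\circ}.
\]
\end{itemize}
\end{theorem}

If $n^\circ/(D\log m)\to\infty$, both $\eps$ and the failure probability can be sent to zero. Beyond locality, nothing is assumed about the non-null distributions, and the curves $\mu$ and $n$ need not be smooth or monotone.

The gain over Focused BH is unbounded. Suppose that hypotheses come in independent blocks of $b$ identical copies with uniform null p-values, and the filter keeps the first rejected member of each block. Then $\Vhat(t)=mt/b$. Focused BH amounts to BH on the blocks at level $q/b$, while \eqref{eq:T} is BH on the blocks at level $Q\approx q$, restricted to the grid.

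Procedure~1 can still report less than Focused BH on some data sets. For monotonic filters this can be ruled out by moving gradually from one threshold to the other. Given $Q$, call $y$ \emph{good} if $T(y)$ exists, $T(y)\ge t^*(y)$, and the load of the proposal \eqref{eq:T} satisfies $L(y)\le(1-\eps)q$. Let $\ell(x)\in\{0,1,\dots,\infty\}$ be the fewest moves leading from $x$ to a data set that is not good, and let
\begin{equation}\label{eq:ramp}
a(x)=\ind(\ell(x)\ge2)\,\min\{1,(1+\eps/2)^{\ell(x)-2}/m\}.
\end{equation}
The \emph{switching procedure} reports nothing if $\cU^*(X)=\varnothing$. Otherwise it uses the threshold $T(X)$ with probability $a(X)$, and $t^*(X)$ with the remaining probability.

\begin{theorem}\label{thm:uniform}
Let $\F$ be monotonic, and suppose $E_j[g_j^*]\le q/m$ everywhere for all $j$. The latter holds in schemes (a) and (b), in (c) with Simes p-values, and in (d) with right-sided tests and nonnegative correlations.
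\begin{itemize}
\item[(i)] The switching procedure has $\fdr\le q$ and always makes at least as many discoveries as Focused BH at level $q$.
\item[(ii)] Suppose the assumptions of Theorem~\ref{thm:power}(ii) hold and $\mu(t)\le(1-5\eps)mt$ on $\cT^\circ$. Then its threshold is at least $t^\circ$ with probability at least
\[
\PP[\cU^*(X)\ne\varnothing]-\frac{65D\log^2m}{\eps^3n^\circ}.
\]
\end{itemize}
\end{theorem}

The extra condition in (ii) says that the filter discards at least a fraction $5\eps$ of the resampled null rejections, so that there is something to gain.

\subsection{Comparison to other methods}

Conditional calibration \cite{FL22} also bounds each conditional contribution to the FDR. It uses a separate threshold for each hypothesis and may prune the result, so it does not return the output of a given filter at a common threshold. The load is the FDR estimator of Luo, Fithian and Lei \cite{LFL24}, without their weights for likely non-nulls. They prove that it is conservatively biased. Theorem~\ref{thm:main} turns it into FDR control by evaluating it at neighboring data sets.

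Structured BH \cite{KSB,RBWJ19} is valid under (PRDS) for any class of admissible lists, but it searches for a largest such list instead of filtering at a threshold. The recent uniform improvements of BH \cite{G26,R26} gain mainly when non-nulls are plentiful, whereas our gain comes from the filter.

Several devices are borrowed. The draws in \eqref{eq:mc} adapt the exchangeability construction of Besag and Clifford \cite{BC89}. Randomizing a cutoff to stabilize a decision is standard in replicable learning \cite{ILPS22}, and the distance to a bad data set is used in differential privacy \cite{DL09}. The spare $q/m$ that starts the switch in \eqref{eq:ramp} is the one exploited by Solari and Goeman \cite{SG17}. Proposition~\ref{prop:prds} applies reshaping \cite{BR08} around a monotone threshold; mixtures of this kind appear as e-values in \cite{R26}.

\section{Worst-case examples}\label{sec:limits}

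The resampling version of Focused BH in \cite{KSB} replaces $mt$ in \eqref{eq:fbh} by the average of $N(t,\cdot)$ over $B$ independent draws from the global null. The oracle version uses $V^{\rm oracle}(t)$.

\begin{theorem}\label{thm:limits}
Fix $q\in(0,1)$.
\begin{itemize}
\item[(i)] Over all DAGs and all distributions satisfying (PRDS), the supremum of the FDR of Focused BH with the outer nodes filter is exactly $q(1+\log(1/q))$. The lower bound holds in examples that also satisfy (Simes), and it holds for every procedure reporting $\cU(t,X)$ at a threshold $t\ge t^*$.
\item[(ii)] Over DAGs obtained by adding one edge to a forest, the supremum under (PRDS) is at least $\E[1/\max\{3,\lceil\zeta/q\rceil\}]$, where $\zeta$ is standard exponential. This exceeds $0.169$ at $q=0.1$ and is asymptotic to $q\log(1/q)$ as $q\to0$.
\item[(iii)] For every $B$, the resampling and oracle versions of Focused BH can have FDR arbitrarily close to one, with independent uniform p-values and a fixed monotonic filter.
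\end{itemize}
\end{theorem}

The upper bound in (i) is Su's \cite[Theorem 3]{Su18}: if the null p-values satisfy (PRDS) among themselves, any procedure with $p_j\le q|\cW|/m$ for all $j\in\cW$ has $\fdr\le q(1+\log(1/q))$. Su shows that this is asymptotically tight as $q\to0$, using adversarial non-null p-values that violate (PRDS). Our construction builds that adversary into the graph and is tight at every $q$.

Part (i) settles how closely a threshold procedure can track Focused BH when only (PRDS) is known. A procedure with $\fdr\le q$ can match the threshold of Focused BH at level $\lambda$ on all DAGs if and only if $\lambda(1+\log(1/\lambda))\le q$. Part (ii) shows that the guarantee for forests in \cite{KSB} does not survive a single extra edge. Part (iii) disproves the conjecture on resampling. Its example has all hypotheses null, so it satisfies both conditions suggested for that method in \cite{KSB}: subset pivotality, and dependence of a null's survival on null p-values only.

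\section{Discussion}

FDR control after filtering needs no assumption on the filter. With conditional resampling, it also need not pay for the null rejections that the filter removes. Theorem~\ref{thm:limits}(i) shows that positive dependence alone cannot support a comparable result.

The power guarantees are narrower than the guarantee of validity. They require stability or locality, which we have not verified for REVIGO, and locality fails for hierarchies with very large nodes. Their constants are informative only when discoveries are numerous. Both procedures are randomized, and the distance $\ell$ in \eqref{eq:ramp} may be hard to compute. We have not studied their performance in simulations.

\appendix

\section{Proofs of main results}

\subsection{Proofs of FDR control}

We use the following known inequality. Under (PRDS) \cite[Proposition 3.6]{BR08} or (Simes) \cite[Lemma 2(b)]{RBWJ19}, every null $j$ and every coordinatewise nonincreasing $\tau(p)\ge0$ satisfy
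\begin{equation}\label{eq:super}
\E\left[\frac{\ind(p_j\le\tau(p))}{\tau(p)}\right]\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the auxiliary randomness of the proposal. Let $\psi(l)=\min\{1,q/l\}$, with $\psi(0)=1$. This function is nonincreasing, and $l\psi(l)\le q$.

\emph{Part (i).} If $j\in\cW(X)$, the proposal is reported with probability at most $\psi(L_j^+(X))$. This is a function of $S_j(X)$, and $L_j^+\ge L$. By \eqref{eq:cond},
\[
\fdr\le\sum_{j\in\cH_0}\E\big[g_j\,\psi(L_j^+)\big]\le\sum_{j\in\cH_0}\E\big[E_j[g_j]\,\psi(L_j^+)\big]\le\E[L\psi(L)]\le q,
\]
where all functions are evaluated at $X$.

\emph{Part (ii).} We may suppose that the draws are made for every $j$. Given $X$, also draw $Z_{kb}\sim K_k(X)$ independently, and put $\widehat L=B^{-1}\sum_{k,b}g_k(Z_{kb})$. Fix $j\in\cH_0$. Since $X$ and $Y_j$ are i.i.d.\ given $S_j$, the variable $Y_j$ has the law of $X$, and the law of $X$ given $Y_j$ is $K_j(Y_j)$. The arrays $(Y_{jkb})_{k,b}$ and $(Z_{kb})_{k,b}$ therefore have the same law. By this and symmetry in $b$,
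\[
\E[g_j(X)\psi(\widehat L_j)]=\E[g_j(Z_{j1})\psi(\widehat L)]=\E\Big[\frac1B\sum_{b}g_j(Z_{jb})\,\psi(\widehat L)\Big].
\]
Summing over $j\in\cH_0$ gives $\fdr\le\E[\widehat L\psi(\widehat L)]\le q$.

\emph{Part (iii).} It suffices to show $E_j[g_j^*]\le q/m$. Every $j\in\cU^*$ has $p_j\le q|\cU^*|/m$. For a monotonic filter, $|\cU^*|$ is nonincreasing in $p$ \cite[proof of Theorem 1(i)]{KSB}. Apply \eqref{eq:super} with $\tau=q|\cU^*|/m$ under each $K\in\cK_j$. In scheme (a), such a $K$ fixes $p_{-j}$, so it satisfies (PRDS) with $j$ as the only null.

For the other filters allowed under (Ind), fix $p_{-j}$. Then $|\cU^*|$ takes a single value $r$ on the set where $j\in\cU^*$ \cite[proof of Theorem 1(iii)]{KSB}. Hence $g_j^*\le\ind(p_j\le qr/m)/r$, whose mean is at most $q/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prds}]
Put $\tau=\lambda\bar r(p)/m$. If $j$ is one of $N$ reported hypotheses, then $p_j\le\tau$ and $\lambda N/m\ge\max\{p_j,\tau/\kappa\}$. A null $p_j$ is almost surely positive, so
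\[
g_j\le\frac\lambda m\,\frac{\ind(p_j\le\tau)}{\max\{p_j,\tau/\kappa\}}
=\frac\lambda m\left[\frac{\ind(p_j\le\tau)}{\tau}+\int_{1/\kappa}^1\frac{\ind(p_j\le s\tau)}{s\tau}\,\frac{ds}s\right].
\]
By \eqref{eq:super}, $\E g_j\le\lambda(1+\log\kappa)/m=q/m$.
\end{proof}

\subsection{Stability lemma}

Since $m\ge2$ and $\eps\le1/6$, we have $|\cT|\le1+\log m/\log(1+\eps)\le2\eps^{-1}\log m$.

\begin{lemma}\label{lem:stable}
For an integer $\rho\ge1$, let $\mathcal E_\rho$ be the event that every $y$ within $\rho$ moves of $X$ has $T(y)=T(X)\ge t^\circ$ and $L(y)\le Q$.
\begin{itemize}
\item[(i)] Under the assumptions of Theorem~\ref{thm:power}(i), with \eqref{eq:sens} holding within $\rho+1$ moves, $\PP[\mathcal E_\rho^c\mid X=x]\le8\eta\,\eps^{-2}\log m$.
\item[(ii)] Under the assumptions of Theorem~\ref{thm:power}(ii),
\[
\PP[\mathcal E_\rho^c]\le\delta_\rho:=\frac{20(\rho+1)D\log m}{\eps^2n^\circ}.
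\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Part (i).} We may assume $\eta<1$. Put $M(t,y)=QN(t,y)-\Vhat(t,y)$. As $Q$ is uniform on an interval of length $\eps q$, the inequalities
\[
|M(t,x)|>2\eta qN(t,x)\qquad(t\in\cT^\circ)
\]
all hold except with probability at most $4\eta|\cT|/\eps\le8\eta\,\eps^{-2}\log m$. Suppose they do. By \eqref{eq:sens}, for each $t\in\cT^\circ$ the sign of $M(t,\cdot)$ is constant within $\rho+1$ moves of $x$. Also $M(t^\circ,x)\ge0$. So $T(\cdot)$ equals a constant $T\ge t^\circ$ there.

Let $y$ be within $\rho$ moves of $x$. Every $z$ one move from $y$ satisfies
\[
g_k(z)\le\frac{\ind(k\in\cU(T,z))}{(1-\eta)N(T,x)}.
\]
Apply $E_k$ at $y$ and sum over $k$. Using $\Vhat(T,x)\le(Q-2\eta q)N(T,x)$, \eqref{eq:sens} and $Q\le q$, we get
\[
L(y)\le\frac{\Vhat(T,y)}{(1-\eta)N(T,x)}\le\frac{Q-\eta q}{1-\eta}\le Q.
\]

\emph{Part (ii).} If each $w_k$ is a function of $\xi_k(X)$, locality gives
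\begin{equation}\label{eq:var}
\Var\Big(\sum_kw_k\Big)\le D\sum_k\E w_k^2.
\end{equation}
Take $w_k=(1-2\eps)q\,\ind(k\in\cU(t^\circ,X))-v_k(t^\circ,X)$. The sum has mean at least $\eps q\,n(t^\circ)$. Since $w_k^2\le q^2\ind(k\in\cU(t^\circ,X))+qv_k$, its variance is at most $2Dq^2n(t^\circ)$. By Chebyshev's inequality,
\[
\PP\big[\Vhat(t^\circ,X)>(1-2\eps)qN(t^\circ,X)\big]\le\frac{2D}{\eps^2n^\circ}.
\]
Likewise $\Var N(t,X)\le Dn(t)$. So $N(t,X)\ge n^\circ/2$ for all $t\in\cT^\circ$, except with probability at most $4D|\cT|/n^\circ$.

One move changes $N$ by at most $D$, and $\Vhat$ by at most $Dt\le Dq$. Outside the two exceptional events, part (i) therefore applies with $\eta=2(\rho+1)D/n^\circ$. The total failure probability is at most
\[
\frac{D}{n^\circ}\left(\frac2{\eps^2}+\frac{8\log m}{\eps}+\frac{16(\rho+1)\log m}{\eps^2}\right)\le\delta_\rho.\qedhere
\]
\end{proof}

\subsection{Proofs of the power guarantees}

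\begin{proof}[Proof of Theorem~\ref{thm:power}]
On $\mathcal E_1$ we have $T(X)\ge t^\circ$ and $L_j^+(X)\le Q\le q$ for all $j$, so the proposal is reported. Apply Lemma~\ref{lem:stable} with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We first check that $E_j[g_j^*]\le q/m$ in the listed cases. Schemes (a) and (b) were treated in the proof of Theorem~\ref{thm:main}(iii). The same argument applies to the other two. In (c), the law $K_j(x)$ satisfies (Simes) with the items of $\cA_j$ as the nulls. In (d), it makes $p$ a nondecreasing function of $p_j$, so it satisfies (PRDS) with $j$ as the only null.

\emph{Part (i).} If $a(X)>0$, then $X$ is good and $T(X)\ge t^*(X)$. Monotonicity gives the claim about discoveries. If all hypotheses are null, then
\[
\fdr\le\PP[\cU^*(X)\ne\varnothing]=\sum_j\E g_j^*\le q.
\]

Otherwise $|\cH_0|\le m-1$. Condition on $Q$. Averaged over the switch, the contribution of $j$ is at most $h_j=(1-a)g_j^*+ag_j$. Let $a_-$ and $a_+$ be the smallest and largest values of $a$ within one move of $x$. Then
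\begin{equation}\label{eq:mix}
\sum_{j\in\cH_0}E_j[h_j](x)\le(1-a_-)(1-1/m)q+a_+L(x).
\end{equation}
By \eqref{eq:cond}, it suffices to bound the right side by $q$.

If $x$ is not good, then $\ell\le1$ within one move of $x$, so $a_+=0$ and we are done. If $x$ is good, then $L(x)\le(1-\eps)q\le q(1+\eps/2)^{-2}$. The values of $\ell$ within one move of $x$ differ by at most two, or are all infinite. If $a_->0$, then $a_+\le(1+\eps/2)^2a_-$, and \eqref{eq:mix} is at most $(1-a_-)q+a_-q=q$. If $a_-=0$, then $\ell\le3$ within one move, so $a_+\le(1+\eps/2)/m$. Now \eqref{eq:mix} is at most $(1-1/m)q+q/m=q$.

\emph{Part (ii).} Let $\rho=1+\lceil\log m/\log(1+\eps/2)\rceil$, so that $\rho+1\le3\eps^{-1}\log m$. If all data sets within $\rho$ moves of $X$ are good, then $a(X)=1$. We may assume $\rho D\le\eps m$, since otherwise $\delta_\rho>1$ and the asserted bound is trivial.

On $\mathcal E_\rho$, a data set $y$ within $\rho$ moves can fail to be good only if $t^*(y)>T(y)$. In that case let $t$ be the smallest grid point with $t\ge t^*(y)$. It exists because $t^*(y)\le q$, and it satisfies $t\in\cT^\circ$ and $t\le(1+\eps)t^*(y)$. Since $t>T(y)$ and the filter is monotonic,
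\[
\Vhat(t,y)>QN(t,y)\ge QN(t^*(y),y)\ge\frac{Q\,mt^*(y)}q\ge\frac{1-2\eps}{1+\eps}\,mt\ge(1-3\eps)mt.
\]
It follows that $\Vhat(t,X)>(1-3\eps)mt-\rho Dt\ge\mu(t)+\eps mt$. By \eqref{eq:var}, $\Var\Vhat(t,X)\le Dmt^2$. So this happens for some $t\in\cT^\circ$ with probability at most $|\cT|D/(\eps^2m)$.

Thus $a(X)=1$ and $T(X)\ge t^\circ$ except with probability at most
\[
\delta_\rho+\frac{|\cT|D}{\eps^2m}\le\frac{65D\log^2m}{\eps^3n^\circ},
\]
where we used $n^\circ\le m$. On this event the switch occurs whenever $\cU^*(X)\ne\varnothing$.
\end{proof}

\section{Proofs for the worst-case examples}

We use two observations. First, suppose all p-values are nondecreasing functions of independent uniform variables, and each null p-value is one of those variables. Then (PRDS) holds. Second, suppose $mt\le qN(t,x)$ for some $t$. The largest element of $\{0,p_1,\dots,p_m\}$ not exceeding $t$ satisfies the same inequality, so every p-value at most $t$ is at most $t^*$.

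\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
Only the lower bound remains. Fix a finite set $G\subset(0,\infty)$ and positive integers $b,n$. Put $M=\lceil\max G/q\rceil$. List the vectors in $\{0,\dots,M\}^G$ as $\nu^1,\dots,\nu^J$ in nondecreasing order of their sums. For each $s$, choose $u_s\in G$ maximizing $\nu^s(u)/u$, and set
\[
k_s=\nu^s(u_s),\qquad c_s=\max\{1,\lceil b(u_s/q-k_s)\rceil\}.
\]

The DAG has $nb$ isolated null nodes and $J$ layers of non-null nodes. Layer $s$ has $c_s$ nodes, each a parent of every node of layer $s+1$. Thus $m=nb+\sum_sc_s$. Take independent uniform $Z_1,\dots,Z_n$, and give each $Z_i$ to $b$ null nodes as their p-value. The \emph{state} is the index $s$ with
\[
\nu^s(u)=\min\{M,|\{i:Z_i\le ub/m\}|\}\qquad(u\in G).
\]
In state $s$, layers $1,\dots,s$ have p-value $0$ and the later layers have p-value $1$.

The state is nonincreasing in each $Z_i$, so (PRDS) holds. To obtain (Simes), give each node an item with the same p-value and null status, and let $\cA_j$ consist of the items of $j$ and its descendants. The Simes combinations then reproduce the node p-values.

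In state $s$ and at any threshold $t<1$, the outer nodes are layer $s$ and the rejected nulls. For large $n$, the threshold $t=u_sb/m$ is below one, and it has $N(t)\ge c_s+bk_s\ge mt/q$. So at least $bk_s$ nulls are rejected at $t^*$. At every threshold in $[t^*,1)$, the proportion of false discoveries is therefore at least
\begin{equation}\label{eq:fdplow}
\frac{bk_s}{bk_s+c_s}.
\end{equation}
At threshold $1$ the proportion is $nb/(nb+c_J)$, which also exceeds \eqref{eq:fdplow} for large $n$.

Let $n\to\infty$. Then $m/(nb)\to1$, so the counts defining the state converge in law to $(\Pi(u))_{u\in G}$, where $\Pi$ is a unit-rate Poisson process. Next let $b\to\infty$. Then \eqref{eq:fdplow} tends to $\min\{1,qk_s/u_s\}$. Truncation at $M$ does not affect this value, since $qM/u\ge1$ on $G$. The supremum of the FDR is thus at least
\[
\E\min\Big\{1,\ q\max_{u\in G}\Pi(u)/u\Big\}.
\]
Finally let $G$ increase to the positive rationals. The variable $\sup_{u>0}\Pi(u)/u$ has the law of $1/W$ with $W$ uniform on $(0,1)$ \cite{P59}. By monotone convergence, the bound tends to $\E\min\{1,q/W\}=q(1+\log(1/q))$.
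\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(ii)]
Fix $J\ge4$ and let $m=n+J$. Arrange $n$ null nodes in a directed path. Give them independent uniform p-values with minimum $Z$, and put $k=\max\{3,\lceil mZ/q\rceil\}$. There are $J$ non-null nodes:
\begin{itemize}
\item $J-3$ isolated nodes, with p-values $qi/m$ for $i=4,\dots,J$;
\item two roots, with p-value $0$;
\item a common child of these roots, with p-value $\min\{1,q(k+1)/m\}$.
\end{itemize}
Deleting one edge leaves a forest, and (PRDS) holds.

Suppose $k\le J$. For $qk/m\le t<q(k+1)/m$, the outer nodes are one null, the two roots and $k-3$ isolated nodes. So $N(t)=k$, and $mt\le qN(t)$ holds at $t=qk/m$. For $t\ge q(k+1)/m$, the child replaces its two parents, and $N(t)\le2+(mt/q-3)<mt/q$. Hence Focused BH reports exactly $k$ nodes, one of them null, and $\fdr\ge\E[\ind(k\le J)/k]$.

Let $n\to\infty$, so that $mZ$ converges in law to $\zeta$, and then let $J\to\infty$. This gives the stated bound. Since $\lceil\zeta/q\rceil$ is geometric, the bound equals
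\[
(e^q-1)\log\frac1{1-e^{-q}}-(1-e^{-q})\Big(\frac23+\frac{e^{-q}}6\Big),
\]
from which the numerical and asymptotic claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(iii)]
Let all hypotheses be null, with independent uniform p-values. Split them into blocks of sizes $d,d^2,\dots,d^n$. Let the filter keep exactly those blocks that are contained in $\cR$. This filter is fixed and monotonic, and $\E N(t)=\sum_ld^lt^{d^l}$.

Fix $\theta\in(0,1)$ and put $t_i=\theta^{1/d^i}$. Block $i$ is wholly rejected at $t_i$ with probability $\theta$, independently over $i$. For $d$ large enough, depending only on $\theta$,
\[
\frac{\E N(t_i)}{d^i}\le\frac1{d-1}+\theta+\sum_{l\ge1}d^l\theta^{d^l}\le2\theta.
\]

Let $\widetilde V(t)$ be the resampling estimate or the oracle value. In both cases it is nondecreasing in $t$, is independent of the data, and has mean $\E N(t)$. Call $i$ \emph{favorable} if $\widetilde V(t_i)\le qd^i$. By Markov's inequality, each $i$ is unfavorable with probability at most $2\theta/q$. A second application shows that at least $n/2$ indices are favorable, except with probability at most $4\theta/q$.

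Suppose a favorable block $i$ is wholly rejected at $t_i$. Its largest p-value $t$ satisfies $\widetilde V(t)\le qd^i\le qN(t)$. The procedure then uses a threshold of at least $t$ and makes a discovery, which is necessarily false. Therefore
\[
\fdr\ge1-4\theta/q-(1-\theta)^{n/2}.
\]
Choosing $\theta$ small and then $n$ large completes the proof.
\end{proof}

\end{document}
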